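\documentclass[onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Existence, Uniqueness and Stability of Einstein-Aether Gravity Reconstructed from Holographic and New Agegraphic Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct the function $F(K)$ of Einstein-Aether gravity from exact flat FRW histories with matter, for arbitrary couplings and with no ansatz for the scale factor. Every history in which $H$ decreases and the dark energy fraction grows to one has an explicit reconstruction free of ghosts and gradient instabilities, however often it crosses the phantom divide. For a wide class of histories this requirement fixes $F(K)$ uniquely and forces $c_1+c_2+c_3=0$. We then follow scalar, vector and tensor modes of every wavelength to the infinite future. Holographic dark energy (HDE) with dust has a stable reconstruction if and only if $c=1$ or $c\ge2$. A constant equation of state $w<-1/3$ has one if and only if $w=-1$ or $w\ge-2/3$. New agegraphic dark energy (NADE) has none. Entropy-corrected HDE with $c\ge2$ gives stable phantom crossing in both directions. In all the ghost-free HDE and NADE reconstructions, gravitational waves are faster than light.
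\end{abstract}

\maketitle

\section{Introduction}

Supernova observations \cite{SN} show that the cosmic expansion is accelerating, and many forms of dark energy have been proposed to explain this. Holographic dark energy (HDE) \cite{Li} ties the density to the radius of the future event horizon. New agegraphic dark energy (NADE) \cite{WeiCai} ties it to the conformal time. A logarithmic correction to the horizon entropy gives the entropy-corrected versions ECHDE and ECNADE \cite{Wei}.

The acceleration may instead come from modified gravity. Einstein-Aether theory \cite{JM} adds a unit timelike vector to general relativity, and Zlosnik et al.\ \cite{ZFS} replaced its kinetic term $K$ by a free function $F(K)$. Zuntz et al.\ \cite{Zuntz} found positivity conditions for the perturbations and applied them to monomial $F$. Battye et al.\ \cite{BPT,BBPT} designed $F$ to give a constant equation of state $w$, evolved the perturbations to the present day and compared them with data. In their models the couplings and an integration constant of $F$ are free parameters.

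Debnath \cite{Debnath} reconstructed $F(K)$ from HDE, ECHDE, NADE and ECNADE by assuming a power-law scale factor. He found phantom crossing in the entropy-corrected cases, and concluded that all four models are unstable because $v_s^2=\dot p_{EA}/\dot\rho_{EA}$ is negative. Later reconstructions from other entropies \cite{Rani,Chak} also prescribe the scale factor, and \cite{Chak} uses the same test. However, a power law cannot join a matter era to an accelerating era, and $v_s$ is not the speed of any wave in this theory.

Here we work with the exact histories and the perturbation equations themselves, for all values of the couplings. We call a reconstruction \emph{healthy} if it has no ghost or gradient instability at any time. We call it \emph{stable} if, in addition, every linear mode stays bounded to the future. For a universe containing dust we obtain the following classification.

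\begin{center}
\begin{tabular}{l|c|c}
Dark energy & healthy $F(K)$ & stable $F(K)$\\ \hline
HDE with $c<1$; constant $w<-1$ & none & none\\
HDE with $c=1$; $w=-1$ & a family & yes\\
HDE with $1<c<2$; $-1<w<-\frac23$; NADE & unique & none\\
HDE with $c\ge2$; $-\frac23\le w<-\frac13$ & unique & yes
\end{tabular}
\end{center}

Section II gives the background and perturbation equations. Section III proves existence and uniqueness for general histories and treats the four dark energy models. Section IV proves the stability threshold, and Section V discusses the results and their limits.

\section{Einstein-Aether Gravity, Modified Friedmann Equations and Perturbations}

We set $8\pi G=1$. The action is \cite{ZFS}
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left[R+M^2F(K)+\lambda(A^aA_a+1)\right]+S_m ,
\label{action}
\end{equation}
with
\begin{align}
M^2K&=c_1\nabla_aA_b\nabla^aA^b+c_2(\nabla_aA^a)^2+c_3\nabla_aA_b\nabla^bA^a\nonumber\\
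&=\frac{\beta}{3}\theta^2+c_{13}\sigma^2+(c_1-c_3)\omega^2-c_1\mathfrak a^2 .
\label{K}
\end{align}
Here $\theta$, $\sigma_{ab}$, $\omega_{ab}$ and $\mathfrak a_a$ are the expansion, shear, twist and acceleration of the aether, and squares denote full contractions. Also $c_{13}=c_1+c_3$ and $\beta=c_1+3c_2+c_3$. A common factor of the $c_i$ can be absorbed in $F$, and $\beta=0$ gives only a constant dark energy density, so we take $\beta>0$.

In a flat FRW universe $K=3\beta H^2/M^2$. Writing $F_K=dF/dK$, we define
\begin{equation}
P=1-\frac\beta2\frac{d(HF_K)}{dH},\qquad Q=1+c_{13}F_K,\qquad \alpha=-c_1F_K .
\label{PQ}
\end{equation}
For conserved matter with density $\rho$ and pressure $p$, the modified Friedmann equations \cite{ZFS,Debnath} are
\begin{equation}
3H^2=\rho+\rho_{EA},\qquad \rho_{EA}=M^2\left(KF_K-\tfrac12F\right),
\label{F1}
\end{equation}
\begin{equation}
-2P\dot H=\rho+p,\qquad \rho_{EA}+p_{EA}=-\beta\frac{d}{dt}(HF_K).
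\label{F2}
\end{equation}
A prime will denote $d/d\ln a$. For a Fourier mode with comoving wave number $k\neq0$ we use
\[
\epsilon=-\frac{\dot H}{H^2},\qquad \Omega_m=\frac{\rho}{3H^2},\qquad q=\frac{k^2}{a^2},\qquad \kappa=\frac{k}{aH}.
\]
In the next two subsections the matter is dust, so that $2\epsilon P=3\Omega_m$.

\subsection{Tensor and Scalar Modes}

For these modes we can choose the time slices orthogonal to the aether, as in \cite{Speranza}. Let $N$ be the lapse and $\gamma_{ij}$ the spatial metric, with derivative $D_i$. Since $\sigma_{ij}$ and $\mathfrak a_i=\partial_i\ln N$ are of first order, the action to second order is
\begin{equation}
S=\frac12\int dt\,d^3x\,N\sqrt\gamma\left[{}^{(3)}\!R+\ell(\theta)+Q\sigma^2+\alpha\,\mathfrak a^2\right]+S_m .
\label{ADM}
\end{equation}
Here $Q$ and $\alpha$ take their background values, and $\ell=-\frac23\theta^2+M^2F(\beta\theta^2/3M^2)$ satisfies $\ell_{\theta\theta}(3H)=-\frac43P$. Varying the lapse, the shift and the traceless part of $\gamma_{ij}$ gives, to first order,
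\begin{gather}
{}^{(3)}\!R+\ell-\theta\ell_\theta-2\alpha D_i\mathfrak a^i=2\rho,\qquad
D_j\left(Q\sigma^j{}_i+\tfrac12\ell_\theta\delta^j_i\right)=-T^0{}_i ,\nonumber\\
a^{-3}\partial_t\left(a^3Q\sigma^i{}_j\right)=\left[D^iD_jN-{}^{(3)}\!R^i{}_j\right]^{\rm traceless}.
\label{lin}
\end{gather}
For a tensor mode of amplitude $h$, the last equation is
\begin{equation}
h''+\left(3-\epsilon+\frac{Q'}{Q}\right)h'+\kappa^2c_T^2h=0,\qquad c_T^2=\frac1Q .
\label{T}
\end{equation}

For a scalar mode put $N=1+\phi$, $N_i=\partial_iB$ and $\gamma_{ij}=a^2e^{2\psi}\delta_{ij}$, which fixes the gauge completely. Then $\sigma^2=\frac23(qB)^2$ and $\delta\theta=3(\dot\psi-H\phi)+qB$. Let the dust have density contrast $\delta_m$ and momentum $T^0{}_i=\rho\,\partial_iv$. Equations (\ref{lin}) and the conservation laws become
\begin{gather}
2q\psi+2HP\delta\theta+\alpha q\phi=\rho\delta_m,\qquad P\delta\theta-QqB=\tfrac32\rho v,\nonumber\\
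\partial_t(aQB)=-a(\phi+\psi),\qquad \dot v=-\phi,\qquad \dot\delta_m=qv-\delta\theta-3H\phi .
\end{gather}
We introduce
\[
b=HQB,\qquad u=Hv,\qquad \Delta=\delta_m-3u,\qquad d=\frac{\rho\Delta}{q},\qquad \mu=\frac{3PQ}{P-Q}.
\]
The two constraints then read
\begin{equation}
\frac{\delta\theta}{H}=\frac{\kappa^2b}{P}+3\epsilon u,\qquad \alpha\phi=d-2\psi-2b,
\label{con}
\end{equation}
and the evolution equations are
\begin{equation}
\begin{aligned}
\psi'&=\phi+\epsilon u-\kappa^2b/\mu, &\qquad b'&=-(1+\epsilon)b-\phi-\psi,\\
u'&=-\epsilon u-\phi, & d'&=-d+3\Omega_mu-2\epsilon b .
\end{aligned}
\label{S}
\end{equation}
The last one is equivalent to
\begin{equation}
\Delta'=\kappa^2\left(u-\frac bP\right)=\kappa^2u+\frac\mu P(\psi+u)' .
\label{Delta}
\end{equation}

\subsection{Vector Modes}

Take $N=1$, $\gamma_{ij}=a^2\delta_{ij}$, a transverse shift $N_i=S_i$ and a transverse aether perturbation $A_i=V_i$. Then $\mathfrak a_i=\dot V_i$, $\omega_{ij}=\partial_{[i}V_{j]}$ and $\sigma_{ij}=\partial_{(i}(V-S)_{j)}$. The expansion changes only at second order, by $a^{-3}\partial_t(aV^2/2)$ plus a spatial divergence. Integrating this term by parts and using (\ref{F2}), we get the Lagrangian
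\begin{equation}
{\cal L}_V=\frac a2\left[\alpha\dot V^2+(\rho_{EA}+p_{EA})V^2\right]
+\frac{aq}{4}\left[S^2+(Q-1)(V-S)^2+(1-Q-2\alpha)V^2\right]+ajS .
\end{equation}
Here $j$ is the transverse part of $T^0{}_i$. Momentum conservation gives $j\propto a^{-3}$, so $g=2j/q\propto a^{-1}$. The equation for $S$ is $Q(V-S)=V+g$. The equation for $V$ then becomes
\begin{equation}
V''+\left(1-\epsilon+\frac{\alpha'}{\alpha}\right)V'+\kappa^2c_V^2(V+g)
=\frac{2\epsilon-3\Omega_m}{\alpha}V+\kappa^2\left(1-\frac{1-Q}{2\alpha}\right)g,
\label{V}
\end{equation}
where $c_V^2=1+(1-Q)^2/(2\alpha Q)$.

\subsection{Absence of Ghosts and Gradient Instabilities}

The short-wavelength behaviour of the five gravitational modes is governed by the terms with most derivatives, to which minimally coupled matter does not contribute. The tensor and vector kinetic terms have the signs of $Q$ and $\alpha$. For the scalar mode, (\ref{ADM}) gives
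\[
a^{-3}{\cal L}_S=\frac Q3(qB)^2-\frac P3(3\dot\psi+qB)^2+q\left(\psi^2+2\psi\phi+\frac\alpha2\phi^2\right).
\]
Eliminating $qB=3P\dot\psi/(Q-P)$ and $\phi=-2\psi/\alpha$ leaves
\begin{equation}
a^{-3}{\cal L}_S=\mu\left(\dot\psi^2-c_S^2q\psi^2\right),\qquad c_S^2=\frac{2-\alpha}{\alpha\mu}.
\end{equation}

We call a solution \emph{healthy} if all three kinetic coefficients and all three squared speeds are positive and finite at every time. When $P>0$, this means exactly
\begin{equation}
0<Q<P,\qquad 0<\alpha<2 .
\label{healthy}
\end{equation}
These pointwise conditions are essentially known. The inequalities $Q>0$, $P>0$, $\alpha<2$ and $(P-Q)/\alpha>0$ appear in \cite{Zuntz}, and for linear $F$ our speeds reduce to those of \cite{JMwaves}. Our question is when they can hold over a whole history.

\section{Reconstruction of the Einstein-Aether Gravity Model}

By a \emph{history} we mean a smooth flat expansion with $H>0$ and conserved matter with $\rho>0$ and $\rho+p>0$, continued until $a\to\infty$ and $\rho\to0$. We assume that $\dot H<0$ at some time, as in a matter era. The dark energy density is $\rho_\Lambda=3H^2-\rho$. A \emph{reconstruction} is a choice of the $c_i$ and of a smooth $F$, on the range of $K$ covered by the history, such that $\rho_{EA}=\rho_\Lambda$.

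By (\ref{F2}), $\dot H$ cannot vanish. So a reconstruction can exist only if $\dot H<0$ throughout. In particular, the phantom (type II) scale factor of \cite{Debnath} cannot follow a matter era.

Assume now that $\dot H<0$. Then $t\to\infty$, $H$ decreases to a limit $H_\infty\ge0$, and $P=(\rho+p)/(-2\dot H)>0$ is fixed by the history. Eliminating $F_K$ from (\ref{PQ}) gives
\begin{equation}
\frac{d(HQ)}{dH}=\chi+(1-\chi)P,\qquad \chi=\frac{3(c_1+c_2+c_3)}{\beta}.
\label{key}
\end{equation}

\emph{Existence.} Choose couplings with $\chi=0$, namely
\begin{equation}
c_1=-rc_2,\qquad c_3=(r-1)c_2,\qquad \beta=2c_2 .
\label{coup}
\end{equation}
For a constant $C$ define
\begin{equation}
Q_*=\frac1{2H}\int_t^\infty(\rho+p)\,dt,\qquad
F_C=\frac{2K}{\beta}\left(1+\Omega_m-2Q_*-\frac{2C}{H}\right).
\label{FC}
\end{equation}
Since $H$ is monotonic, $F_C$ is a function of $K$ whenever the integral converges. The constant $C$ multiplies the $\sqrt K$ term that is left free in \cite{Debnath,BPT}.

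We have $M^2F_C=6H^2+2\rho-12H(HQ_*+C)$, with $d\rho/dH=6HP$ and $d(HQ_*)/dH=P$. Differentiating gives $F_K=(2/\beta)(1-Q_*-C/H)$, and then (\ref{F1}) gives $\rho_{EA}=3H^2-\rho$. So $F_C$ is a reconstruction, with
\begin{equation}
Q=Q_*+\frac CH,\qquad \alpha=r(1-Q).
\label{Qalpha}
\end{equation}

Suppose that $\Omega_m\le1$ is non-increasing and tends to zero. Put $H_m=\sqrt{\rho/3}=H\sqrt{\Omega_m}$. Conservation gives $\frac12(\rho+p)dt=-\sqrt{\Omega_m}\,dH_m$. Hence the integral converges, and
\begin{equation}
0<Q_*=\frac1H\int_0^{H_m}\sqrt{\Omega_m}\,dH_m<\Omega_m\le P .
\label{chain}
\end{equation}
The last inequality is a rewriting of $\Omega_m'/\Omega_m=2\epsilon-3(\rho+p)/\rho\le0$. Thus (\ref{healthy}) holds for $C=0$ and $0<r\le2$, and we have proved the following.

\medskip
\noindent{\bf Result 1.} \emph{Let $\Omega_m\le1$ be non-increasing with limit zero. A healthy reconstruction exists if and only if $\dot H<0$ throughout. One is given by $F_0$ with the couplings (\ref{coup}) and any $0<r\le2$.}
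\medskip

No condition is placed on the sign of $1+w$, and the matter may include radiation.

\emph{Uniqueness.} Now drop the assumption on $\Omega_m$, and suppose instead that
\begin{equation}
\frac{HP}{H-H_\infty}\to0\qquad(t\to\infty).
\label{D}
\end{equation}
This implies $P\to0$. It holds, for example, whenever $\Omega_m\to0$, $p/\rho$ is bounded and $\epsilon$ has a positive limit.

Take any healthy reconstruction, with any couplings. Since $0<HQ<HP$, both $HQ$ and $HQ/(H-H_\infty)$ tend to zero. By (\ref{key}) and l'H\^opital's rule, the second limit equals $\chi$. Therefore $\chi=0$, and the couplings have the form (\ref{coup}).

Equation (\ref{key}) now reads $\partial_t(HQ)=-\frac12(\rho+p)$, and $HQ\to0$ gives $Q=Q_*$. This determines $F_K$, and (\ref{F1}) then gives $F=F_0$. Finally $\alpha=r(1-Q_*)$ with $Q_*>0$ and $Q_*\to0$. So $0<\alpha<2$ holds at all times exactly when $0<r\le2$ and $Q_*<1$.

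\medskip
\noindent{\bf Result 2.} \emph{Let $\dot H<0$ and let (\ref{D}) hold. A healthy reconstruction exists if and only if $Q_*<\min(1,P)$ throughout. The healthy reconstructions are then exactly those with $c_1+c_2+c_3=0$, $-2c_2\le c_1<0$ and $F=F_0$.}
\medskip

With these couplings $K$ contains $\sigma$ and $\theta$ only through $\sigma^2-\frac23\theta^2$, the kinetic term of general relativity. Gao \cite{Gao} postulated a nonlinear function of this combination in a theory with a preferred foliation. Here the combination is forced.

From now on the matter is dust.

\subsection{Reconstruction from the HDE Model}

The density is $\rho_\Lambda=3c^2/L^2$, where $L=a\int_t^{t_{\rm end}}dt/a$ is the event horizon radius. With $s=\sqrt{1-\Omega_m}=c/(HL)$, the relation $\dot L=HL-1$ gives \cite{Li}
\begin{equation}
s'=\frac s2(1-s^2)\left(1+\frac{2s}{c}\right),\qquad \epsilon=\frac32-\frac{s^2}{2}-\frac{s^3}{c}.
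\label{HDE}
\end{equation}
So $s$ increases from $0$ to $1$, with $1-s=O(a^{-1-2/c})$, and $\epsilon$ decreases to $\epsilon_\infty=1-1/c$.

For $c<1$, $\dot H$ vanishes at a finite time and there is no reconstruction.

For $c>1$, Results 1 and 2 apply. The only healthy function is $F_0$, which (\ref{FC}) and (\ref{HDE}) give by quadratures. As $t\to\infty$ we have $F_0\sim2K/\beta$. This is the function of \cite{Debnath} for $a\propto t^{c/(c-1)}$ with zero integration constant. It has $P=Q=0$, so health is decided by the matter terms that the power law omits.

For $c=1$ we have $\epsilon=O(a^{-3})$ and $H_\infty>0$, and
\[
P=\frac{3(1+s)}{3+3s+2s^2}\in\left(\tfrac34,1\right),\qquad P\to\tfrac34 .
\]
By (\ref{chain}), $P-Q_*>P-\Omega_m=\frac13P(s^2+2s^3)>s^2/4$. The function $Hs^2$ diverges as $a\to0$, because $(\ln Hs^2)'\to-\frac12$, and it tends to $H_\infty$ as $a\to\infty$. Its infimum is therefore positive. By (\ref{Qalpha}), $F_C$ is healthy for
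\begin{equation}
0<C<\tfrac14\inf Hs^2,\qquad 0<r\le2,
\label{c1}
\end{equation}
and then $Q\to C/H_\infty\in(0,\frac14)$.

The constant-$w$ histories of \cite{BPT} behave in the same way. They have $\epsilon=\frac32[1+w(1-\Omega_m)]$. For $w<-1$, $\dot H$ changes sign. For $-1<w<-\frac13$, Results 1 and 2 apply with $\epsilon_\infty=\frac32(1+w)$. For $w=-1$ we find $P=1$ and $Q=1-(H_\infty-C)/H$, which is healthy for $0<C<H_\infty$ and $0<r\le2$.

\subsection{Reconstruction from the ECHDE Model}

The density is \cite{Wei}
\begin{equation}
\rho_\Lambda=U(L)=\frac{3c^2}{L^2}+\frac{\xi\ln L^2+\zeta}{L^4}.
\label{U}
\end{equation}
With $z=(\ln L)'$ and $U_L=dU/dL$, we have
\begin{equation}
1+w=-\frac{zLU_L}{3U},\qquad -2\dot H=\rho-\frac z3LU_L .
\label{wU}
\end{equation}
The corrections dominate at small $L$ and can make $U$ negative. We follow the history from a value $L_0$ such that
\begin{equation}
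U(L_0)\ge0,\qquad 3U+LU_L\ge0\quad\text{for }L\ge L_0 .
\label{E}
\end{equation}
Then $U\ge0$ for $L\ge L_0$. Moreover $\Omega_m$ is non-increasing whenever $0<z\le1$, because
\begin{equation}
(a^3U)'=a^3\left[3(1-z)U+z(3U+LU_L)\right]\ge0 .
\label{mono}
\end{equation}

Let $c>1$. We solve $3H^2=\rho+U$ and $\dot L=HL-1$ from $L=L_0$, with a large initial density $\rho_i$. Here $z=1-1/(HL)<1$. Choose $L_1>L_0$ such that $U_L<0$ and $L^2U/3\ge(1+c^2)/2$ for $L\ge L_1$.

While $L\le L_1$ and $HL\ge2$, we have $z\ge\frac12$ and hence $\rho\ge\rho_i(L_0/L_1)^6$. For large $\rho_i$ this bound keeps $HL>2$ and $\dot H<0$ until $L=L_1$. After that, $(HL)^2\ge(1+c^2)/2$, so $z$ has a positive lower bound and $\dot H<0$ by (\ref{wU}).

Thus $L$ grows at least as a power of $a$, while $\rho L^2=O(1/a)$. It follows that $HL\to c$ and $\Omega_m\to0$. Also $L/a\to0$, so $L$ is indeed the event horizon radius. By (\ref{wU}), $\epsilon$ is a smooth function of $\rho L^2$, $L^{-2}$ and $L^{-2}\ln L$. Hence $\epsilon-(1-1/c)$ and $\epsilon'$ are bounded by negative powers of $a$. Results 1 and 2 apply, and $F_0$ is the only healthy function.

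To find the crossings, put $Y=3c^2L^2/|\xi|$ and $\hat\zeta=[\zeta+\xi\ln(|\xi|/3c^2)]/|\xi|$. With upper signs for $\xi>0$ and lower signs for $\xi<0$,
\begin{align*}
L^4U&=|\xi|\,(Y\pm\ln Y+\hat\zeta),\\
L^5U_L&=-2|\xi|\,(Y\mp1\pm2\ln Y+2\hat\zeta),\\
L^4(3U+LU_L)&=|\xi|\,(Y\pm2\mp\ln Y-\hat\zeta).
\end{align*}

(i) Let $\xi>0$ and $\hat\zeta\le3$. Then (\ref{E}) holds with $L_0$ the zero of $U$. The derivative $U_L$ is positive at $L_0$ and changes sign once. The dark energy passes from phantom to quintessence.

(ii) Let $\xi<0$ and $-1<\hat\zeta<\ln2-\frac32$. Then $U>0$ everywhere, and $3U+LU_L\ge0$ exactly for $L\ge L_0$, where $L_0$ solves $Y+\ln Y=2+\hat\zeta$. The convex function $Y+1-2\ln Y+2\hat\zeta$ has a negative minimum at $Y=2$, so $U_L$ has two zeros. Both lie beyond $L_0$, since $3U+LU_L>0$ there. The dark energy passes from quintessence to phantom and back.

\subsection{Reconstruction from the NADE Model}

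Now $L$ is the conformal time $\eta=\int_0^tdt/a$, and $\rho_\Lambda=U(\eta)=3n^2/\eta^2$ \cite{WeiCai}. Equations (\ref{wU}) and (\ref{mono}) hold with
\begin{equation}
z=\frac1{aH\eta},\qquad z'=z(\epsilon-1-z).
\label{z}
\end{equation}
Writing $\rho=\rho_*/a^3$ and $a=\rho_*f^2/12$, the Friedmann equation becomes
\begin{equation}
\frac{df}{d\eta}=\sqrt{1+\frac{\rho_*^2f^6U(\eta)}{1728}},\qquad f(0)=0 .
\label{f}
\end{equation}
On any interval $(0,L_1]$ where $\rho_*^2\eta^6|U|$ is small, the integral form of (\ref{f}) is a contraction for $f/\eta$ near $1$ in the supremum norm. This gives the matter era, in which $z$ is close to $\frac12$.

As long as $z\le1$, (\ref{mono}) shows that $\Omega_m$ is non-increasing, that is, $\epsilon\le\frac32$. Then (\ref{z}) prevents $z$ from reaching $1$. Also $\dot H<0$, because $U$ is decreasing.

Since $d(-1/a)/d\eta=H\ge n/\eta$, the scale factor diverges at a finite $\eta_\infty$. Hence $H_\infty>0$ and $z\asymp1/a$, where $\asymp$ means that the ratio lies between two positive constants at late times. From (\ref{wU}) and (\ref{z}),
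\begin{equation}
\epsilon\asymp a^{-1},\qquad \epsilon'=O(a^{-1}),\qquad H-H_\infty\asymp a^{-1},\qquad P\asymp a^{-2}.
\label{NADE}
\end{equation}
So (\ref{D}) holds. By Results 1 and 2, $F_0$ is the only healthy function.

\subsection{Reconstruction from the ECNADE Model}

Here $U$ is given by (\ref{U}) with $c$ replaced by $n$ and $L=\eta$. Take $L_0$ as in (\ref{E}), and $L_1>L_0$ such that $U_L<0$ and $U\ge n^2/L^2$ for $L\ge L_1$.

Both $\eta^6U$ and $\eta^7U_L$ are bounded on $(0,L_1]$. For small $\rho_*$, the solution of (\ref{f}) is therefore matter dominated on this whole interval, with $\dot H<0$ and $z$ close to $\frac12$. The NADE argument then applies from $L_1$ onwards and again gives (\ref{NADE}).

Hence $F_0$ is the only healthy function for $\eta\ge L_0$. The crossings (i) and (ii) occur here too, since they depend only on $U$ and on $z>0$.

\section{Stability of the Reconstructed Models}

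Health excludes growth on short time scales, but not slow growth over many Hubble times. We call a healthy solution \emph{stable} if, for every $k\ne0$ and every solution of the linear equations, the following stay bounded as $t\to\infty$:
\begin{itemize}
\item the amplitudes $h$, $\psi$, $\phi$ and $\delta_m$;
\item the velocity of the dust relative to the aether;
\item the ratios $\delta\theta/H$, $\sigma/H$, $\omega/H$ and $\mathfrak a/H$.
\end{itemize}
By (\ref{K}), the last group controls the relative change in the argument of $F$.

Call a function \emph{decaying} if it is bounded by a negative power of $a$. We assume that
\begin{equation}
\epsilon-\epsilon_\infty\ \text{and}\ \epsilon'\ \text{are decaying},\qquad 0\le\epsilon_\infty<1 .
\label{reg}
\end{equation}
This holds for all the histories reconstructed in Sections III\,A--D.

\subsection{An Averaging Estimate}

We use a standard device of asymptotic integration \cite{Eastham}. Consider
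\begin{equation}
X'=(\nu J+{\cal A}+{\cal E})X,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus0,
\label{osc}
\end{equation}
where ${\cal A}$ is constant, $\nu>0$, and ${\cal E}$, $1/\nu$ and $(1/\nu)'$ are decaying. Let $\bar{\cal A}$ be the orthogonal projection of ${\cal A}$ onto the matrices that commute with $J$. It is block diagonal. Its lower block is that of ${\cal A}$. Its upper $2\times2$ block is $\Gamma I$ plus a multiple of $J$, where $\Gamma$ is half the trace of the upper block of ${\cal A}$.

The map $T\mapsto[J,T]$ is antisymmetric, so there is a constant $T$ with $[J,T]=\bar{\cal A}-{\cal A}$. The substitution $X=(I+T/\nu)Z$ gives
\[
Z'=(\nu J+\bar{\cal A}+\tilde{\cal E})Z,
\]
where $\tilde{\cal E}$ is decaying and hence integrable in $\ln a$. The propagator of $\nu J+\bar{\cal A}$ is a rotation times that of $\bar{\cal A}$.

Suppose that the lower block is diagonalizable, with real eigenvalues not exceeding $\Gamma$. Gronwall's inequality then gives
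\begin{equation}
|X|=O(a^{\Gamma}).
\label{bound}
\end{equation}
If there is no lower block, the same inequality can be applied backwards in time. It gives $|X|\asymp a^\Gamma$ for every nonzero solution.

\subsection{Models with a Unique Healthy Function}

Assume (\ref{D}) and (\ref{reg}), so that $Q=Q_*$. Then $H\asymp a^{-\epsilon_\infty}$, $\kappa\asymp a^{\epsilon_\infty-1}$ and $\Omega_m\asymp a^{2\epsilon_\infty-3}$. From (\ref{FC}) and $Q'=\epsilon Q-\frac32\Omega_m$,
\begin{equation}
\frac{Q}{\Omega_m}\to\frac{3}{2(3-\epsilon_\infty)},\qquad
\frac{Q'}{Q}\to2\epsilon_\infty-3,\qquad
\frac QP\to\frac{\epsilon_\infty}{3-\epsilon_\infty},\qquad \alpha\to r .
\end{equation}
The errors are decaying, and so are $(Q/P)'$ and $\alpha'$. It follows that $\nu=\kappa c_T$ satisfies
\begin{equation}
\nu'/\nu=\tfrac12+\text{decaying},\qquad \nu\asymp a^{1/2}.
\end{equation}
For $0<r<2$ the same is true of $\kappa c_V$ and $\kappa c_S$. So every mode eventually oscillates rapidly, even though it lies outside the Hubble radius. We put
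\[
\Sigma=a^{1/4-\epsilon_\infty/2}.
\]

\emph{Tensor modes.} With $\nu=\kappa c_T$ and $X=(h,-h'/\nu)$, equation (\ref{T}) has the form (\ref{osc}) with ${\cal A}={\rm diag}(0,-\frac12-\epsilon_\infty)$. Hence $|X|\asymp a^{-1/4-\epsilon_\infty/2}$. So $h\to0$, and the shear satisfies $\sigma/H\propto h'=O(\Sigma)$.

The polar angle of $X$ has derivative $\nu+O(1)$, so $h$ vanishes at a sequence of times tending to infinity. At these times $|h'|=\nu|X|\asymp\Sigma$. Thus, for $\epsilon_\infty<\frac12$, the ratio $\sigma/H$ is unbounded for every nonzero tensor mode, whatever the value of $r$.

For the other two sectors let $\epsilon_\infty\ge\frac12$ and $0<r<2$.

\emph{Vector modes.} Put $\tilde V=V+g$, $\nu=\kappa c_V$ and $X=(\tilde V,-\tilde V'/\nu,g)$. Since $g'=-g$, equation (\ref{V}) has the form (\ref{osc}) with ${\cal A}={\rm diag}(0,\epsilon_\infty-\frac32,-1)$. So $|X|=O(a^{\epsilon_\infty/2-3/4})$, and
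\[
\frac\sigma H\propto\frac{\kappa\tilde V}{aQ}=O(\Sigma).
\]
The quantities $\omega/H\propto\kappa V/a$ and $\mathfrak a/H=V'/a$ tend to zero. So does the relative velocity $(j/\rho-V)/a$.

\emph{Scalar modes.} Put $\nu=\kappa c_S$, $x=(2-\alpha)\psi-d$ and $y=\alpha\nu b$. By (\ref{con}),
\[
\psi=\frac{x+d}{2-\alpha},\qquad \phi=-\psi-\frac{x+2b}{\alpha}.
\]
The system (\ref{S}) becomes, with no approximation,
\begin{align*}
x'&=-\nu y-\frac2\alpha x+\left[(2-\alpha)\epsilon-3\Omega_m\right]u+\left[2\epsilon-\frac{2(2-\alpha)}{\alpha}\right]b-\alpha'\psi,\\
y'&=\nu x+\left[\frac2\alpha-1-\epsilon+\frac{\nu'}{\nu}+\frac{\alpha'}{\alpha}\right]y,\\
u'&=-\epsilon u+\frac{d}{2-\alpha}+\frac{2x}{\alpha(2-\alpha)}+\frac{2b}{\alpha},\\
d'&=-d+3\Omega_mu-2\epsilon b .
\end{align*}
Since $b=y/(\alpha\nu)$, the terms in $b$ have decaying coefficients. So $X=(x,y,u,d)$ obeys (\ref{osc}) with $\Gamma=-\frac14-\frac12\epsilon_\infty$. The lower block is triangular, with the distinct eigenvalues $-\epsilon_\infty$ and $-1$. Neither exceeds $\Gamma$, so (\ref{bound}) applies.

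Consequently $\psi$, $\phi$, the ratio $\mathfrak a/H\propto\kappa\phi$ and the relative velocity $\kappa u$ tend to zero. The shear obeys
\[
\frac\sigma H\propto\frac{\kappa^2b}{Q}=O(a^{1/2}|y|)=O(\Sigma).
\]
By (\ref{con}) and $Q<P$, also $\delta\theta/H=O(\Sigma)$. Finally we integrate (\ref{Delta}) by parts. The factor $\mu/P=3Q/(P-Q)$ is bounded with decaying derivative, and $\kappa^2u$ is decaying. So $\Delta$ and $\delta_m=\Delta+3u$ converge.

Since $\Sigma$ is bounded for $\epsilon_\infty\ge\frac12$, we have the following.

\medskip
\noindent{\bf Result 3.} \emph{Let a history with dust satisfy (\ref{D}) and (\ref{reg}). If $\epsilon_\infty<\frac12$, no healthy reconstruction is stable. If $\epsilon_\infty\ge\frac12$, every healthy reconstruction with $r<2$ is stable.}

\subsection{The Cases $c=1$ and $w=-1$}

Take $F_C$ with $C$ as in (\ref{c1}) for $c=1$, or with $0<C<H_\infty$ for $w=-1$. Then $P$, $Q$ and $\alpha$ tend to limits that satisfy (\ref{healthy}). The errors are decaying, as are $Q'$, $\alpha'$, $\epsilon$, $\Omega_m$ and $\kappa$.

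Up to decaying coefficients, (\ref{T}) and (\ref{V}) become $h''+3h'=0$ and $V''+V'=0$. The limit of the system (\ref{S}) is diagonal in the variables $\psi+u$, $u-\phi$, $\psi+b$ and $d$, with eigenvalues $0,0,-1,-1$.

All three limiting systems have bounded propagators. By Gronwall's inequality, the solutions of the full systems are bounded. The first form of (\ref{Delta}) shows that $\Delta$ converges. The remaining quantities in the definition of stability are bounded multiples of these variables, so both models are stable.

We now insert $\epsilon_\infty=1-1/c$, $\frac32(1+w)$ and $0$ in Result 3.

\medskip
\noindent{\bf Result 4.} \emph{In a flat universe with dust:}
\begin{enumerate}
\item[(a)] \emph{HDE has a stable reconstruction if and only if $c=1$ or $c\ge2$.}
\item[(b)] \emph{A constant $w<-\frac13$ has one if and only if $w=-1$ or $w\ge-\frac23$.}
\item[(c)] \emph{The ECHDE histories of Section III\,B, including those that cross $w=-1$ once or twice, have one if and only if $c\ge2$.}
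\item[(d)] \emph{NADE and the ECNADE histories of Section III\,D have a healthy reconstruction but no stable one.}
\end{enumerate}

\section{Discussions and Concluding Remarks}

The expansion history alone leaves the couplings and the $\sqrt K$ term of $F$ free. Under condition (\ref{D}), the absence of ghosts and gradient instabilities removes all of this freedom except the ratio $r=-c_1/c_2$. The surviving function is $F_0=(2K/\beta)(1+\Omega_m-2Q_*)$.

The sign of $v_s^2$ does not decide stability. For HDE with $c\ge2$, $v_s^2$ tends to $-\frac13-\frac{2}{3c}<0$, and yet every linear mode is bounded. ECHDE shows that phantom crossing survives the inclusion of matter and can be stable.

Where a healthy reconstruction is unstable, the mechanism is a different one. A gravitational wave has amplitude of order $a^{-1/4}H^{1/2}$, but its frequency in Hubble units grows like $a^{1/2}$. Its shear relative to $H$ is therefore of order $(aH^2)^{1/4}$, which grows when the final equation of state is below $-\frac23$. This slow growth would not be seen in a calculation that stops at the present day. Adding a term $c_4\mathfrak a^2$ to $M^2K$ does not remove it, since that term leaves $P$, $Q$ and the condition $0<Q<P$ unchanged.

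Stability does not make these models observationally viable. Conditions (\ref{F2}) and (\ref{healthy}) imply
\begin{equation}
c_T^2>1+\frac{(1+w)\rho_\Lambda}{\rho+p}.
\end{equation}
For $F_0$, (\ref{chain}) gives the stronger bound $c_T^2>1/\Omega_m$, so $c_T>1.8$ when $\Omega_m=0.3$. The event GW170817 requires $|c_T-1|<3\times10^{-15}$ \cite{GW}. If the action (\ref{action}) is valid at the frequencies of that event, every healthy reconstruction of the full HDE or NADE history is excluded as a model of the present universe.

Our stability results are linear, hold mode by mode, and assume flat space and dust. They leave out degenerate theories, such as $c_1=0$, in which some aether modes do not propagate. For the entropy-corrected models they cover the histories constructed above, from $L_0$ onwards. The nonlinear outcome of the growing shear remains open.

\end{document}
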